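\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\brho}{\bar\rho}

\title[Multi-triangulations of closed and bordered surfaces]{Multi-triangulations of closed and bordered surfaces as complexes of star polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pilaud and Santos proved that a maximal $(k+1)$-crossing-free graph on a convex $n$-gon is a complex of $n-2k$ star polygons. We extend their theorem to maximal $(k+1)$-crossing-free families of geodesics on compact oriented hyperbolic surfaces, with or without boundary. No finiteness is assumed, and the geodesics may be closed, spiralling or recurrent.

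Such a family stays maximal in the universal cover, and it has exactly $n-2k\chi$ stars. On a closed surface of genus $g$ there are $k(4g-4)$ of them, which for $k=1$ are the ideal triangles of a maximal geodesic lamination.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface other than the sphere and the torus. Mark $n$ points on its boundary, at least one on each component. Thus $n=0$ if $\Sigma$ is closed. If $\Sigma$ is a disc we require $n\ge 2k+1$. Write
$$\Sigma=\big(\HH\cup(S^1\setminus\Lambda)\big)/\Gamma,$$
where $\Gamma$ is a torsion-free convex cocompact Fuchsian group with limit set $\Lambda$. The set $V\subset S^1$ of \emph{vertices} consists of $\Lambda$ and the lifts of the marked points. An \emph{edge} is a geodesic of $\HH$ joining two vertices, and an \emph{$\ell$-crossing} is a set of $\ell$ pairwise crossing geodesics.

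\begin{definition}
A \emph{$k$-triangulation} of $\Sigma$ is a set of edges which is maximal among the $\Gamma$-invariant sets of edges with no $(k+1)$-crossing.
\end{definition}

\begin{example}\rm
For the disc, $\Gamma$ is trivial and these are the $k$-triangulations of the $n$-gon. For a closed surface, $V=S^1$ and every geodesic is an edge. The $1$-triangulations are then the maximal geodesic laminations. By Zorn's lemma, any union of $k$ laminations extends to a $k$-triangulation, so a $k$-triangulation may have uncountably many edges.
\end{example}

A \emph{$k$-star} consists of $2k+1$ distinct points $s_0,\dots,s_{2k}$ in counterclockwise order, together with the geodesics $[s_t,s_{t+k}]$, $t\in\mathbb Z_{2k+1}$. The \emph{length} of an edge is one more than the smaller of the numbers of vertices on its two sides. It may be infinite. The closest earlier results are the following.

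\begin{enumerate}[(a)]
\item All $k$-triangulations of the $n$-gon have the same size \cite{DKM,Nak}, the one in the bound of Capoyleas and Pach \cite{CP}. Pilaud and Santos \cite[Theorem~1.4]{PS} showed that they contain $n-2k$ $k$-stars. They also showed that an edge lies in zero, one or two stars according to its length, and that a common edge of two stars can be flipped. Nakamigawa \cite{Nak26} studies star decompositions of more general cyclic polygons.
\item For $k=1$ and $\Sigma$ closed, a maximal lamination has $4g-4$ complementary ideal triangles \cite{Thu,CB}.
\item Lepoutre and Pilaud \cite[Part~III]{Lep} obtained a star decomposition for arcs on marked surfaces, under the hypothesis that the lift is maximal among \emph{all} $(k+1)$-crossing-free sets. See the account in \cite{STYZ}.
\item Solotko, Tung, Yang and Zhang \cite{STYZ} assume only maximality among invariant sets of arcs. They prove a star decomposition for $k=2$ on the annulus with one unmarked boundary component. For other marked surfaces they state a Star Decomposition Conjecture and a Maximal Lifting Conjecture.
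\end{enumerate}

We know of no earlier result of this kind on closed surfaces for $k\ge2$. Our main theorem contains the theorem of Pilaud and Santos and statement (b).

\begin{theorem}\label{main}
Let $k\ge1$ and let $T$ be a $k$-triangulation of $\Sigma$.
\begin{enumerate}
\item $T$ is maximal among all $(k+1)$-crossing-free sets of edges, invariant or not (Corollary~\ref{maximal}).
\item Up to $\Gamma$, $T$ contains exactly $n-2k\chi(\Sigma)$ $k$-stars. If $\Sigma$ is closed of genus $g$, this number is $k(4g-4)$ (Theorem~\ref{count}).
\item An edge of length less than $k$ lies in no $k$-star of $T$, and an edge of length $k$ lies in one. A longer edge of $T$ lies in one $k$-star for each side from which it is not a limit of other edges of $T$. In particular it lies in two if it is isolated (Corollary~\ref{incidence}).
\item Let $f$ be a common edge of two $k$-stars $R,S$ of $T$ in different $\Gamma$-orbits. Then $(T\setminus\Gamma f)\cup\Gamma e$ is a $k$-triangulation, for an edge $e\notin T$ which depends only on $R$ and $S$ (Theorem~\ref{flip}).
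\end{enumerate}
\end{theorem}

The case of finite arcs follows (Corollary~\ref{arcs}). This gives the two conjectures in (d) when every boundary component is marked.

There are two difficulties that do not arise in a polygon.
\begin{itemize}
\item An edge that can be added alone may create a $(k+1)$-crossing with its own translates. To deal with this, we attach to any geodesic a canonical set of edges, its \emph{corners}. The corners of all the leaves of a lamination can be added at once. After that, an edge that can be added alone can be added with its whole orbit.
\item Edges accumulate, so a star could degenerate in a limit. We exclude this by using the recurrence of the geodesic flow.
\end{itemize}

Several ingredients have a history. Ranking the edges that cross a given chord goes back to \cite{CP}. Our corners are a continuous form of the skeleton in Viennot's shadow construction \cite{Vie}, and they play the role of the greedy pseudoline arrangements of \cite{PP}. The extremal crossing of Theorem~\ref{angle} is adapted from the proof of \cite[Theorem~4.1]{PS}. The end of the proof of Lemma~\ref{tame} follows the usual finiteness argument for the gaps of a lamination.

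Section~\ref{secnot} fixes notation. Section~\ref{seccorners} introduces corners, and Section~\ref{sectame} describes how edges accumulate. Section~\ref{secmax} proves part (1), Section~\ref{secstars} parts (2) and (3), and Section~\ref{secflips} part (4). Section~\ref{secopen} says what remains open.

\section{Notation}\label{secnot}

For the disc, Theorem~\ref{main} is \cite[Theorem~1.4]{PS}. \emph{From now on $\Sigma$ is not a disc.}

A \emph{chord} $[u,v]$ is a pair of distinct points of $S^1$, or the geodesic joining them. We write $(u,v)$ for the open counterclockwise arc from $u$ to $v$, and we order every arc counterclockwise. The \emph{sides} of $[u,v]$ are $(u,v)$ and $(v,u)$. A chord \emph{lies in} a set if both its endpoints do. Two chords \emph{cross} if each has an endpoint in both sides of the other. This is an open condition.

A chord is \emph{long} if each side contains at least $k$ vertices, and \emph{short} otherwise. It is \emph{blocked} by a set $E$ if it crosses all the members of some $k$-crossing of $E$. A short edge belongs to no $(k+1)$-crossing of edges.

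We call a set of edges \emph{admissible} if it is closed, $\Gamma$-invariant, $(k+1)$-crossing-free, and contains all short edges. Since $V$ is closed, every $k$-triangulation is admissible.

Every $\gamma\ne1$ in $\Gamma$ is hyperbolic. If $\xi$ is one of its fixed points, $\xi^*$ denotes the other one, and $[\xi,\xi^*]$ is called an \emph{axis}.

A \emph{bisector} of a $k$-star at $s_0$ is a chord $[s_0,\eta]$ with $\eta\in(s_k,s_{k+1})$, and similarly at the other vertices. It is blocked by the edges $[s_t,s_{t+k}]$, $1\le t\le k$. A point $\eta$ which is not a vertex of the star is the end of exactly one bisector. We call the other end of this bisector the \emph{apex} of the star for $\eta$.

We use two results on stars. They involve finitely many edges at a time, so they hold for infinite sets.

\begin{lemma}[{\cite[Lemma~3.1, Corollary~3.2]{PS}}]\label{psangle}
In a $(k+1)$-crossing-free set $E$, the two edges of a $k$-star at one of its vertices are consecutive among the edges of $E$ at that vertex, and they determine the star.
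\end{lemma}

\begin{lemma}[{\cite[Theorem~3.5, Lemma~3.8]{PS}}]\label{psflip}
Two $k$-stars $R,S$ of a $(k+1)$-crossing-free set $E$ have a unique common bisector $e$. If they share an edge $f$, then $(E\setminus\{f\})\cup\{e\}$ is $(k+1)$-crossing-free. Moreover $((R\cup S)\setminus\{f\})\cup\{e\}$ contains two $k$-stars which share $e$ and whose common bisector is $f$.
\end{lemma}

\section{Mutual positions of the edges crossing a chord}\label{seccorners}

In this section $E$ is any $(k+1)$-crossing-free set of edges, and $\beta$ is a chord with sides $I$ and $J$.

We identify the chords crossing $\beta$ with the points $x=(x^I,x^J)$ of $I\times J$, the \emph{grid} of $\beta$. Write $x<y$ if $x^I<y^I$ and $x^J<y^J$, and say that $x$ is \emph{below} $y$. Two points of the grid cross exactly when one is below the other, so crossings are chains.

Let $\rho(x)$ be the largest size of a chain of $E$ below $x$, and $\brho(x)$ the largest size of a chain of $E$ above $x$. Both functions are monotone and lower semicontinuous. One-sided limits are written $\rho(i^+,j)$, $\brho(i,j^-)$ and so on, and $\rho(x^{++})=\rho(i^+,j^+)$ for $x=(i,j)$.

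\begin{definition}
A point $x=(i,j)$ \emph{leans on $I$} if $\rho(i^+,j)>\rho(x)$, and it \emph{leans on $J$} if $\rho(i,j^+)>\rho(x)$. It is a \emph{lower corner} of $\beta$ if it leans on both.
\end{definition}

Reversing the orientation of the circle gives mirror notions. The point $x$ leans on $I$ \emph{from above} if $\brho(i^-,j)>\brho(x)$, and similarly for $J$. It is an \emph{upper corner} if it leans on both from above. Every statement of this section has a mirror image, and $I$ and $J$ may be exchanged. Corners are edges, because $V$ is closed.

\begin{lemma}\label{splice}
Let $x=(i,j)$ lean on $I$, and let $x_1<\dots<x_s=x$ with $x_1,\dots,x_{s-1}\in E$. For every $i'>i$, the set $E$ contains a chain of size $s$ with first coordinates in $[x_1^I,i')$ and second coordinates less than $j$.
\end{lemma}

\begin{proof}
Put $m=\rho(x)+1\ge s$ and take a chain $z_{s-m+1}<\dots<z_s$ of $E$ below $(i',j)$. It is not below $x$, so $z_s^I\ge i$. Let $t\ge1$ be the least index with $z_t^I\ge x_t^I$. If $t=1$, take $z_1,\dots,z_s$.

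Otherwise $z_{t-1}^I<x_{t-1}^I$. If also $z_{t-1}^J<x_{t-1}^J$, then
$$z_{s-m+1},\dots,z_{t-1},x_{t-1},\dots,x_{s-1}$$
is a chain of size $m$ below $x$, which is impossible. Hence $x_{t-1}^J\le z_{t-1}^J<z_t^J$. So $x_{t-1}<z_t$, and we take $x_1,\dots,x_{t-1},z_t,\dots,z_s$.
\end{proof}

\begin{lemma}\label{replace}
Let $x$ lean on $I$.
\begin{enumerate}[(i)]
\item There is no $(k+1)$-crossing $X\subset E\cup\{x\}$ in which every member either crosses $\beta$ or lies in $\overline I$.
\item If a chord $\beta'$ lies in $\overline I$ (possibly $\beta'=\beta$), then adding $x$ to $E$ does not change the function $\rho$ of $\beta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Such an $X$ contains $x$. Let $x_1<\dots<x_p$ be its members that cross $\beta$, with $x=x_s$. Every other member has one endpoint before $x_1^I$ and one after $x_p^I$ in $\overline I$. Replace $x_1,\dots,x_s$ by the chain of Lemma~\ref{splice}, with $i'$ very close to $x^I$. The result is a $(k+1)$-crossing of $E$.

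(ii) The sides of $\beta'$ satisfy $I'\subset I$ and $J'\supset J$. Consider a chain of $E\cup\{x\}$ in $I'\times J'$ which contains $x$ and is below a point $w$. Its members with second coordinate in $J$ are consecutive. Replace those of them up to $x$ by the chain of Lemma~\ref{splice}, with $i'$ very close to $x^I$. We get a chain of $E$ of the same size, still below $w$.
\end{proof}

\begin{proposition}\label{corners}
Let $\lambda$ be a family of pairwise non-crossing chords. The union of $E$ and the lower corners of all the chords of $\lambda$ is $(k+1)$-crossing-free. The same is true for the upper corners.
\end{proposition}

\begin{proof}
Let $x$ be a lower corner of $\beta\in\lambda$. In a crossing, the members that do not cross $\beta$ all lie in $\overline I$ or all lie in $\overline J$. So $E\cup\{x\}$ is $(k+1)$-crossing-free by Lemma~\ref{replace}(i).

By Lemma~\ref{replace}(ii), adding $x$ changes none of the functions $\rho$ of the chords of $\lambda$. Hence all the other lower corners remain lower corners. By induction any finite number of them can be added, and this is enough.
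\end{proof}

\section{Edges near a point of the circle}\label{sectame}

In this section $T$ is admissible.

\begin{lemma}\label{nolimit}
No chord is a limit of edges of $T$ that cross it.
\end{lemma}

\begin{proof}
Each term of such a sequence crosses all sufficiently late terms. So a subsequence is an infinite crossing.
\end{proof}

\begin{lemma}\label{tame}
Let $\xi\in S^1$ and let $K\subset S^1\setminus\{\xi\}$ be compact. Then $\xi$ has a neighbourhood $U$ with the following property.
\begin{enumerate}[(i)]
\item If $\xi$ is an endpoint of an axis, every edge of $T$ from $U$ to $K$ ends at $\xi$ or at $\xi^*$.
\item Otherwise, no two edges of $T$ from $U$ to $K$ cross.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use the upper half-plane with $\xi=0$ and $\xi^*=\infty$, so that $\Gamma$ contains a map $z\mapsto\theta z$ with $\theta>1$. Suppose that $T$ contains edges $[u_m,w_m]$ with $0\ne u_m\to0$ and $w_m\in K\setminus\{\infty\}$.

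If $u_m$ and $w_m$ have the same sign and $w_m/u_m>\theta^k$, then $k+1$ consecutive translates of this edge cross pairwise. So the signs are eventually opposite. Suitable translates then cross the axis and converge to it, contradicting Lemma~\ref{nolimit}.

(ii) If $\xi\notin\Lambda$, take $U$ containing at most one vertex. So let $\xi\in\Lambda$. Suppose that $T$ contains crossing pairs $y_m,z_m$, each edge having one endpoint in $K$ and the other tending to $\xi$.

A ray towards $\xi$ has relatively compact image in $\HH/\Gamma$. Choose a minimal set of the geodesic flow in its $\omega$-limit set, and let $M$ be the set of chords that lift it. Then $M$ is closed and invariant, and it has no proper non-empty closed invariant subset.

Each $\ell\in M$ can be written $[\zeta,\zeta']$ in such a way that, for some $\gamma_p\in\Gamma$, we have $\gamma_p\xi\to\zeta$ and $\gamma_p\to\zeta'$ uniformly on $K$. For $p$ large and $m$ much larger, $\gamma_py_m$ and $\gamma_pz_m$ are close to $\ell$. Thus
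\begin{equation}\label{pairs}
\text{every neighbourhood of $\ell$ contains two crossing edges of $T$.}
\end{equation}
In particular $M\subset T$.

The chord $\ell$ is not an axis. Otherwise $\gamma_p\xi\ne\zeta$, so neither edge of the pair ends at $\zeta$ when $m$ is large. By (i) both end at $\zeta'$, and then they do not cross. An isolated orbit of a compact minimal set is periodic, so $M$ has no isolated chord.

\smallskip
\noindent\textsc{First step.}
Call two chords \emph{$\varepsilon$-close} if they have unit tangent vectors at distance less than $\varepsilon$. We claim that, for some $\varepsilon>0$, a chord of $M$ never crosses an $\varepsilon$-close edge of $T$.

If not, by compactness there is an $\ell\in M$ every neighbourhood of which contains a chord of $M$ and an edge of $T$ that cross. The set of such $\ell$ is closed and invariant, so it is all of $M$. Choose a crossing pair $\ell_1\in M$, $e_1\in T$. In a neighbourhood of $\ell_1$ whose chords all cross $e_1$, choose a crossing pair $\ell_2\in M$, $e_2\in T$. Continuing inside nested neighbourhoods gives an infinite crossing $e_1,e_2,\dots$, a contradiction.

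\smallskip
\noindent\textsc{Second step.}
A \emph{neck} is a pair of non-crossing chords of $M$ with no common endpoint, such that no other chord of $M$ lies between them. We claim that there are necks whose two chords are at arbitrarily small distance.

Take a small box of chords around a chord of $M$, that is, a product of two closed arcs. By the first step, the chords of $M$ in the box do not cross, so they are linearly ordered. They are uncountably many. Hence one of them, $\ell$, is interior to the box and is a limit of the others from both sides. Fix two of them, $w_1$ and $w_2$, on opposite sides of $\ell$ and as close to it as we wish.

By \eqref{pairs}, take edges $y<z$ of $T$ much closer to $\ell$. Neither crosses a chord of $M$ in the box. So each such chord $w$ satisfies either
$$w^I\le y^I\text{ and }w^J\ge z^J,\qquad\text{or}\qquad w^I\ge z^I\text{ and }w^J\le y^J.$$
The chords $w_1$ and $w_2$ are of different kinds. The last chord of one kind and the first chord of the other form a neck between $w_1$ and $w_2$. This proves the claim.

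\smallskip
\noindent\textsc{Third step.}
Take necks $(\ell_1^m,\ell_2^m)$ whose distance tends to $0$, and on $\ell_1^m$ a point at distance $1$ from $\ell_2^m$. Translate these points into a compact set and pass to a subsequence. The necks converge to two distinct chords $\ell_1,\ell_2$. These have a common endpoint, by convexity of the distance function, so they are $\varepsilon$-close.

For large $m$ and $m'$, the four chords $\ell_1^m,\ell_1^{m'},\ell_2^m,\ell_2^{m'}$ are pairwise $\varepsilon$-close, hence pairwise non-crossing. They all cross a fixed geodesic segment transverse to $\ell_1$ and $\ell_2$. If $\ell_1^m\ne\ell_1^{m'}$, one of these two chords lies between the other and its partner, which is impossible. The same holds for $\ell_2^m$ and $\ell_2^{m'}$. So the sequence of necks is eventually constant, and $\ell_1,\ell_2$ have no common endpoint. This is a contradiction.
\end{proof}

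Let $P$ be a side of an axis $g=[\xi,\xi^*]$. We say that $T$ has a \emph{fan} at $\xi$ in $P$ if it has an edge from $\xi$ to a point of $P$. The translates of this edge under the stabilizer of $g$ are edges of the same kind, and they accumulate on $g$.

\section{Maximality in the universal cover}\label{secmax}

In this section $T$ is admissible. If $\Sigma$ is closed, we assume moreover that $T$ is a $k$-triangulation. We begin by choosing a dense invariant set of \emph{generic} points of $S^1$ and an invariant family $\lambda$ of pairwise non-crossing chords, the \emph{leaves}.

\medskip
\noindent\textsc{Bordered surfaces.}
The generic points are those of $S^1\setminus V$. Let $a_1<\dots<a_k$ be the $k$ vertices just before a generic point, and $i_1<\dots<i_k$ the $k$ vertices just after it. The short edges $[a_t,i_t]$ form a $k$-crossing, called the \emph{screen} of the point.

Choose an unmarked point on each of the $b$ boundary components, and an ideal triangulation of $\Sigma$ with these $b$ vertices. By Euler's formula it has $b-2\chi(\Sigma)$ triangles. Exactly $b$ of them have a side on the boundary, and none has two. Let $\lambda$ consist of the lifts of the interior arcs. Every axis crosses a leaf.

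\medskip
\noindent\textsc{Closed surfaces.}
Take two intersecting simple closed geodesics $\alpha$ and $\alpha'$. The images of $\alpha'$ under iterated Dehn twists along $\alpha$ have lifts that cross a lift of $\alpha$ and converge to it. By Lemma~\ref{nolimit}, the lifts of one of these images, $\delta$, are not in $T$. These lifts do not cross each other, so by maximality they are blocked by $T$.

The generic points are the endpoints of the lifts of $\delta$. Take a $k$-crossing that blocks a lift and translate it along that lift. This gives $k$-crossings shrinking to a given generic point, with each edge having one endpoint on either side of the point. These are the \emph{screens} of the point.

Cut $\Sigma\setminus\delta$ into $-2\chi(\Sigma)$ ideal triangles by geodesics that spiral onto $\delta$ at both ends. Let $\lambda$ consist of the lifts of these geodesics. An axis either crosses a leaf or is a lift of $\delta$, and a lift of $\delta$ is a limit of leaves from both sides.

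\medskip
In both cases:
\begin{equation}\label{generic}
\begin{gathered}
\text{no edge of $T$ has a generic endpoint, and}\\
\text{every long chord with a generic endpoint is blocked by a screen.}
\end{gathered}
\end{equation}
A \emph{probe} is a chord with generic endpoints and infinitely many vertices on each side. The leaves are probes, and every edge crosses some probe. We say that $T$ is \emph{saturated} at a probe if it contains all its lower and upper corners, computed with $E=T$.

\begin{lemma}\label{fans}
Let $T$ be saturated at a probe which crosses an axis $g=[\xi,\xi^*]$. If $T$ has fans at both $\xi$ and $\xi^*$ in one side of $g$, then it has fans at both in the other side.
\end{lemma}

\begin{proof}
Name the points and sides so that $g=(\xi,\xi^*)\in I\times J$ and the given fans consist of edges $(\xi,j)$ with $j<\xi^*$ and $(i,\xi^*)$ with $i>\xi$. These fans contain chains of size two arbitrarily near $g$. Put $r=\brho(g)$. Then
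$$k\ge\brho(i,\xi^{*-})\ge r+2\qquad\text{for all }i<\xi.$$
By Lemma~\ref{tame}(i), $\brho(i,\xi^*)\le r+1$ for $i$ slightly less than $\xi$. A screen shows that $\brho(i,\xi^*)=k$ for $i$ near the beginning of $I$.

Let $p<\xi$ be the least point with $\brho(p,\xi^*)\le r+1$. Then $(p,\xi^*)$ is an upper corner, so it is in $T$. This gives a fan at $\xi^*$ in the other side of $g$. The mirror argument gives a lower corner $(\xi,q)$ with $q>\xi^*$.
\end{proof}

\begin{lemma}\label{fill}
Let $T$ be saturated at a probe $\beta$, and let $y$ be a long chord crossing $\beta$.
\begin{enumerate}[(i)]
\item $\rho(y^{++})+\brho(y)\ge k$.
\item If $y\notin T$ and $y$ is not blocked, then $y$ leans on exactly one side of $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the bordered case, write the screens of the endpoints of $\beta$ as chains $(i_t,a_t)$ and $(b_t,j_t)$, $1\le t\le k$. Here $i_t$ and $j_t$ are the first $k$ vertices of $I$ and $J$, and $b_t$ and $a_t$ are the last $k$. Put $c_t=(b_t,a_t)$. Conditions involving $c_t$ are void if $\Sigma$ is closed or $t>k$. We prove the following by downward induction on $m\le k$, for all points $y$ of the grid:
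\begin{equation}\label{claim}
\text{if $\rho(y^{++})\le m$ and $y<c_{m+1}$, then $\brho(y)\ge k-m$.}
\end{equation}
The case $m=k$ is trivial, so let $m<k$.

Take $y'$ slightly above $y$ with $\rho(y')\le m$. Consider the points $z$ with $y'\le z\le c_{m+1}$ coordinatewise and $\rho(z)\le m$. They form a compact set; in the closed case this is because of the screens. Let $x=(i,j)$ be a maximal point of this set.

We check that $x\in T$. If $j$ can be increased within the bound, then $\rho(i,j^+)>m$. If $j=a_{m+1}$ and $i>i_{m+1}$, the screen gives the same inequality. If $j=a_{m+1}$ and $i\le i_{m+1}$, then $\rho(i^+,j)>m$ by maximality. This forces $i=i_{m+1}$, so $x$ belongs to a screen. The same holds with $I$ and $J$ exchanged. Hence $x$ is a lower corner or belongs to a screen, and $x\in T$.

If $\rho(x^{++})\le m+1$, induction gives $\brho(x)\ge k-m-1$. Since $x>y$, we are done.

Otherwise there are chains of size $m+2$ below points arbitrarily close to $x$. The last two members $z<z'$ of such a chain are not below $x$. Up to exchanging $I$ and $J$, we may assume that $z^I$ and $z'^I$ are at least $i$ and tend to $i$.

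By Lemma~\ref{tame}, $\xi=i$ is an endpoint of an axis $g$, with $z^I=\xi$ and $z'^J=\xi^*\le j$. So $T$ has two fans in one side of $g$. The first $m$ members of the chain are below $g$. By Lemma~\ref{fans}, $T$ has edges $(p,\xi^*)$ with $p<\xi$ arbitrarily close to $\xi$. Hence $\rho(\xi,j')>m$ for all $j'>\xi^*$, and therefore $x=g$.

By Lemma~\ref{tame}(i), a chain below a point near $g$ has at most two members that are not below $g$. So $\rho(g^{++})\le m+2$, and induction gives $\brho(g)\ge k-m-2$. Two crossing edges of the fans, taken close to $g$, extend this chain to one of size $k-m$ above $y$. This proves \eqref{claim}.

\smallskip
(i) Let $m=\rho(y^{++})<k$. It is enough to check that $y<c_{m+1}$. If $y^J\ge a_{m+1}$, then $y^I<i_{m+1}$ because $\rho(y^{++})\le m$. One side of $y$ then contains at most $m+(k-m-1)$ vertices, so $y$ is short. The other coordinate is symmetric.

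(ii) The chord $y=(i,j)$ is not a corner, since $y\notin T$. As $T$ is closed, $\rho(y^{++})=\max(\rho(i^+,j),\rho(i,j^+))$. If $y$ leans on neither side, (i) gives $\rho(y)+\brho(y)\ge k$, and $y$ is blocked.
\end{proof}

\begin{theorem}\label{orbit}
Let $T$ be saturated at every leaf. If an edge $x$ is not blocked by $T$, then $T\cup\Gamma x$ is $(k+1)$-crossing-free.
\end{theorem}

\begin{proof}
We may assume that $x\notin T$. Then $x$ is long, and by \eqref{generic} it has no generic endpoint. For $y\in\Gamma x$ and $\beta\in\lambda$, define a side $H_y(\beta)$ of $\beta$ as follows.
\begin{itemize}
\item If $y$ does not cross $\beta$, it is the side in which $y$ lies.
\item If $y$ crosses $\beta$, it is the side on which $y$ does \emph{not} lean (Lemma~\ref{fill}(ii)).
\end{itemize}
Since $\Gamma$ preserves the orientation, $H_{\gamma y}(\gamma\beta)=\gamma H_y(\beta)$.

Suppose that $T\cup\Gamma x$ contains a $(k+1)$-crossing $X$, and choose $X$ with as few members in $\Gamma x$ as possible. There are at least two. Let $y$ be one of them. By minimality, $E=T\cup(X\setminus\{y\})$ is $(k+1)$-crossing-free.

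Fix $\beta\in\lambda$. Every member of $E\setminus T$ that crosses $\beta$ leans on one of its sides. Adding these members one at a time, Lemma~\ref{replace}(ii) shows that $E$ and $T$ have the same function $\rho$ for $\beta$. So if $y$ crosses $\beta$, it leans on the same side for $E$ as for $T$. By Lemma~\ref{replace}(i), some member of $X$ then lies in $H_y(\beta)$. If $y$ does not cross $\beta$, this is true of $y$ itself.

A crossing cannot have members in both sides of $\beta$. Hence $H(\beta)=H_y(\beta)$ does not depend on $y\in X\cap\Gamma x$, and it always contains a member of $X$.

Take $y$ and $\gamma y$ in $X$ with $\gamma\ne1$. Then $H(\gamma\beta)=\gamma H(\beta)$ for all leaves. So every arc $\gamma^tH(\beta)$, $t\in\mathbb Z$, contains a member of the finite set $X$, and these arcs cannot shrink to a point. It follows that the closure of $H(\beta)$ contains both fixed points of $\gamma$.

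Therefore no leaf crosses the axis $g$ of $\gamma$. So $\Sigma$ is closed and $g$ is a lift of $\delta$. No member of $X$ shares an endpoint with $g$. Letting $\beta$ tend to $g$ from one side, we find a member of $X$ lying in the other side of $g$. Doing this from both sides gives two members of $X$ that do not cross, a contradiction.
\end{proof}

\begin{corollary}\label{maximal}
If $T$ is a $k$-triangulation, every edge not in $T$ is blocked by $T$. Moreover $T$ is saturated at every probe.
\end{corollary}

\begin{proof}
The lower corners of the leaves form an invariant set. By Proposition~\ref{corners} and maximality, they belong to $T$, and so do the upper corners. Theorem~\ref{orbit} now gives the first claim. The second follows, since corners are never blocked.
\end{proof}

\section{$k$-triangulations as complexes of $k$-stars}\label{secstars}

In this section $T$ is a $k$-triangulation.

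\begin{theorem}\label{angle}
Let $x=[v,\eta]$ be a chord blocked by $T$. Assume that $T$ has edges from $v$ to both sides of $x$. Then $x$ is a bisector at $v$ of a unique $k$-star $s_0=v,s_1,\dots,s_{2k}$ of $T$.

Moreover, in any $k$-crossing of $T$ that blocks $x$, the $t$-th edge joins $[s_t,\eta)$ to $(\eta,s_{t+k}]$.
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma~\ref{psangle}. We work in the grid of $x$, with $I=(v,\eta)$ and $J=(\eta,v)$. Let $[v,w]$ and $[v,u]$ be the edges of $T$ at $v$ closest to $x$, with $w\in I$ and $u\in J$.

Consider the chains $f_1<\dots<f_k$ of $T$ in this grid. The $t$-th members of two such chains do not cross, since otherwise there would be a chain of size $k+1$. So one of the two has both the smaller first coordinate and the larger second coordinate. Choosing that one for each $t$ gives a chain again. Put
$$b_t=\inf f_t^I,\qquad a_{t-1}=\sup f_t^J\qquad(1\le t\le k).$$
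By the above, there are chains $f_1^m<\dots<f_k^m$ with $f_t^m\to(b_t,a_{t-1})$ for all $t$.

\smallskip
\noindent\textsc{First step: the points $v,b_1,\dots,b_k,a_0,\dots,a_{k-1}$ are distinct.}
By mirror symmetry it is enough to show that $v\ne b_1$ and $b_t\ne b_{t+1}$.

Suppose $b_1=v$. The second coordinate of $f_1^m$ is at most $u$, since otherwise the whole chain would cross $[v,u]$. For large $m$, the edge $f_1^m$ crosses $[v,w]$. By Lemma~\ref{tame}, $v$ is an endpoint of an axis and $f_1^m$ ends at $v^*\in(\eta,u]$. Then some translate of $[v,w]$ along this axis joins $v$ to a point of $(w,v^*)\subset(w,u)$. This contradicts the choice of $w$ and $u$.

Suppose $b_t=b_{t+1}=\xi$, where now $\xi\in I$. Apply Lemma~\ref{tame} to $f_t^m<f_{t+1}^m$ for large $m$. It shows that $\xi$ is an endpoint of an axis $g$, and that
$$f_t^m=(\xi,j)\text{ with }j<\xi^*,\qquad f_{t+1}^m=(i,\xi^*)\text{ with }i>\xi.$$
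By Lemma~\ref{fans}, $T$ has edges $(p,\xi^*)<(\xi,q)$ arbitrarily close to $g$, with $p<\xi$. They can replace $f_t^m$ and $f_{t+1}^m$ in the chain. This contradicts the definition of $b_t$.

Since $T$ is closed, the edges $g_t=(b_t,a_{t-1})$ form a chain of $T$.

\smallskip
\noindent\textsc{Second step: the remaining edges of the star are in $T$.}
These are $h_t=[b_t,a_t]$ for $1\le t<k$, together with $[v,a_0]$ and $[v,b_k]$. By Corollary~\ref{maximal}, it is enough to show that they are not blocked.

Let $1\le t<k$. A chain of size $t$ below $h_t$, followed by $g_{t+1},\dots,g_k$, would contradict the definition of $b_t$. So $\rho(h_t)\le t-1$. On the other hand, $g_1,\dots,g_t$ show that $\rho(b_t^+,a_t)\ge t$. Thus $h_t$ leans on $I$. By the mirror argument, $h_t$ leans on $J$ from above. Lemma~\ref{replace}(i) and its mirror image together exclude every $(k+1)$-crossing in $T\cup\{h_t\}$.

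Suppose that $X\subset T\cup\{[v,a_0]\}$ is a $(k+1)$-crossing. Choose $v'\in(a_{k-1},v)$ so that no member of $X$ has an endpoint in $[v',v)$. Work in the grid of $[v',\eta]$, with sides $I'=(v',\eta)$ and $J'=(\eta,v')$. There $\brho(v,a_0)\le k-1$ by the definition of $a_0$, and $\brho(v,a_0^-)=k$. So $[v,a_0]$ leans on $J'$ from above.

A member of $X$ lying in $\overline{I'}$ would cross $[v,a_0]$, so it would have an endpoint in $[v',v)$. Hence every member of $X$ crosses $[v',\eta]$ or lies in $\overline{J'}$. This contradicts the mirror image of Lemma~\ref{replace}(i). The edge $[v,b_k]$ is symmetric.

So $v,b_1,\dots,b_k,a_0,\dots,a_{k-1}$ are the vertices of a $k$-star of $T$. The last assertion restates the definition of $b_t$ and $a_{t-1}$.
\end{proof}

The next statement implies part (3) of Theorem~\ref{main}. Note that by Lemma~\ref{nolimit}, an edge of $T$ is isolated exactly when it is not a limit from either side.

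\begin{corollary}\label{incidence}
Let $P$ be a side of an edge $y\in T$. At most one $k$-star of $T$ contains $y$ and has $k$ vertices in $P$. There is one if and only if
\begin{enumerate}[(i)]
\item $P$ contains at least $k$ vertices and the other side at least $k-1$, and
\item $y$ is not a limit of other edges of $T$ lying in $\overline P$.
\end{enumerate}
\end{corollary}

\begin{proof}
Uniqueness follows from Lemma~\ref{psangle}. Suppose that there is such a star, with $y=[s_0,s_k]$ and $P=(s_k,s_0)$. Then (i) is clear. The star blocks every chord other than $y$ from $(s_{2k},s_0]$ to $[s_k,s_{k+1})$, which gives (ii).

Conversely, assume (i) and (ii). Let $P$ be the arc from $\xi$ to $s$, and choose a probe in whose grid $y=(\xi,s)$. Let $y'=(i,j)$ with $i$ slightly after $\xi$ and $j$ slightly before $s$. This chord is long, so Lemma~\ref{fill}(i) gives
$$\rho(y'^{++})+\brho(y')\ge k>\rho(y)+\brho(y).$$
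Hence $\rho(y'^{++})>\rho(y)$ or $\brho(y')>\brho(y)$. In the first case $T$ has an edge $z$ with $\xi\le z^I$, $z^I$ close to $\xi$, and $z^J<s$. In the second it has an edge $z$ with $z^J\le s$, $z^J$ close to $s$, and $z^I>\xi$. Let $y'$ tend to $y$. By (ii), a limit of these edges joins $\xi$ or $s$ to a point of $P$. By symmetry, say it is $\xi$.

Choose a generic $\eta\in P$ so close to $s$ that $[\xi,\eta]$ is long and no edge of $T$ joins $\xi$ to $[\eta,s)$. By \eqref{generic}, $[\xi,\eta]$ is blocked. The star given by Theorem~\ref{angle} contains $y$ and has $k$ vertices in $P$.
\end{proof}

We now count the stars. By \eqref{generic}, no star has a generic vertex. So exactly one side of each probe contains at least $k+1$ vertices of a given star. We call it the \emph{heavy} side.

\begin{lemma}\label{jumps}
Let $\beta$ be a probe with sides $I$ and $J$. Let $t\in I$ be generic, with infinitely many vertices of $I$ before and after it. Exactly $k$ stars of $T$ have heavy side $I$ and have their apex for $t$ in $J$.
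\end{lemma}

\begin{proof}
Since $T$ is closed and has no edge at $t$, we have $\rho(t^+,j^+)=\rho(t,j^+)$. All the chords $(t,j)$ are long. So Lemma~\ref{fill}(i) and the absence of $(k+1)$-crossings give
\begin{equation}\label{sum}
\rho(t,j^+)+\brho(t,j)=k\qquad\text{for all }j\in J.
\end{equation}
The screens show that $\rho(t,\cdot)$ increases from $0$ to $k$ along $J$. By \eqref{sum}, wherever it jumps, $\brho(t,\cdot)$ drops by the same amount.

Every jump has size one. Indeed, a larger jump at $v$ gives two crossing edges with first coordinates less than $t$ and second coordinates arbitrarily close to $v$, at or after $v$. By Lemma~\ref{tame}, $v$ is then an endpoint of an axis, with $v^*\in I$ and $v^*<t$. The drop of $\brho$ gives $v^*>t$ in the same way, a contradiction. So there are exactly $k$ jumps.

Let $v$ be a jump. As $T$ is closed, the jump gives an edge $(p,v)$ with $p<t$, and the drop gives an edge $(p',v)$ with $p'>t$. By \eqref{generic} and Theorem~\ref{angle}, $v$ is the apex for $t$ of a unique star $s_0=v,s_1,\dots,s_{2k}$. The chord $(t,v)$ leans on $J$. By Lemma~\ref{replace}(i), one of the edges $[s_r,s_{r+k}]$, $1\le r\le k$, that block it lies in $I$. So $I$ is heavy.

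Conversely, let a star have apex $s_0=v\in J$ and heavy side $I$. Then $s_r,\dots,s_{r+k}\in I$ for some $1\le r\le k$. By the last assertion of Theorem~\ref{angle}, every $k$-crossing that blocks $[v,t]$ has an edge lying in $I$. Hence $\rho(t,v)+\brho(t,v)<k$, and $v$ is a jump by \eqref{sum}.
\end{proof}

\begin{theorem}\label{count}
Up to $\Gamma$, $T$ contains exactly $n-2k\chi(\Sigma)$ $k$-stars.
\end{theorem}

\begin{proof}
Consider the lifts of the triangles used to define $\lambda$. A star is \emph{centred} at such a triangle if, for each leaf bounding the triangle, the triangle is on the heavy side.

Every star is centred at exactly one triangle. To see this, consider the leaves and, in the closed case, also the lifts of $\delta$. These chords form a closed set. A heavy side contains $k+1$ of the vertices of the star, so by Zorn's lemma one of these chords has an inclusion-minimal heavy side. This chord is not a limit of leaves from its heavy side, because nearby leaves split the vertices of the star in the same way. So it bounds a triangle on that side. By minimality the star is centred at this triangle. It cannot be centred at two triangles, since the heavy sides of two non-crossing chords cannot be disjoint.

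Fix a triangle and a corner $t$ of it at which two leaves meet. Let $J$ be the arc of the circle beyond the opposite side. If the apex of a star for $t$ lies beyond one of the two leaves at $t$, then $k+1$ vertices of the star lie beyond that leaf. If the apex lies in $J$, at most $k$ vertices lie beyond each of these leaves. There are now two cases.
\begin{itemize}
\item The side opposite to $t$ is a leaf. Then the stars centred at the triangle are those counted in Lemma~\ref{jumps}, and there are $k$ of them.
\item The side opposite to $t$ is on the boundary. Then the stars centred at the triangle are those with apex in $J$. Each vertex $v\in J$ is joined by short edges to its two neighbours, and $[v,t]$ is blocked by \eqref{generic}. By Theorem~\ref{angle}, there is exactly one star for each vertex of $J$.
\end{itemize}
The group $\Gamma$ acts freely on the triangles. There are $-2\chi(\Sigma)$ orbits of the first kind, and the orbits of the second kind account for the $n$ marked points.
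\end{proof}

An \emph{arc} is an edge both of whose endpoints are lifts of marked points.

\begin{corollary}\label{arcs}
\begin{enumerate}
\item A $k$-triangulation has at most $kn-k(2k+1)\chi(\Sigma)$ orbits of isolated long edges.
\item If $\Sigma$ has boundary, every maximal $\Gamma$-invariant $(k+1)$-crossing-free set of arcs is a $k$-triangulation. It has exactly $kn-k(2k+1)\chi(\Sigma)$ orbits of long arcs.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Up to $\Gamma$, there are $(2k+1)(n-2k\chi)$ incidences between stars and edges. The edges of length $k$ account for $n$ of them, and each isolated long edge accounts for two.

(2) Let $T_0$ be such a set. It is contained in a $k$-triangulation, in which arcs are isolated. By (1), $T_0$ is finite modulo $\Gamma$. So $T_0$ is admissible. Each leaf crosses finitely many of its arcs, each of its arcs crosses finitely many leaves, and each vertex has finite degree.

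It follows that a chord can lean on a side of a leaf $\beta$ only if its endpoint in that side belongs to an arc of $T_0$ crossing $\beta$. The same holds from above. Thus the corners of the leaves are arcs, and $T_0$ is saturated at every leaf by Proposition~\ref{corners}.

Let $x\notin T_0$ be an edge that is not blocked. By Theorem~\ref{orbit} and maximality, $x$ is not an arc. So it has an endpoint in $\Lambda$ and crosses infinitely many leaves. By Lemma~\ref{fill}(ii), it leans on a side of each of them. This is impossible, since the arcs of $T_0$ that share an endpoint with $x$ cross only finitely many leaves.

Hence $T_0$ is a $k$-triangulation. All its edges are isolated, so the count in (1) is exact.
\end{proof}

\section{Flips}\label{secflips}

\begin{theorem}\label{flip}
Let $R,S$ be $k$-stars of a $k$-triangulation $T$ which lie in different $\Gamma$-orbits and share an edge $f$. Let $e$ be their common bisector. Then $T'=(T\setminus\Gamma f)\cup\Gamma e$ is a $k$-triangulation.
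\end{theorem}

\begin{proof}
The only stars containing $\gamma f$ are $\gamma R$ and $\gamma S$. Stars have trivial stabilizers, so neither $R$ nor $S$ contains a translate of $f$ other than $f$. We can therefore apply Lemma~\ref{psflip} successively to any finite number of translates of $f$. Every finite subset of $T'$ lies in a set obtained in this way, so $T'$ is $(k+1)$-crossing-free.

Let $R',S'\subset T'$ be the two new stars given by Lemma~\ref{psflip}. They lie on opposite sides of $e$, and $e$ is their only edge outside $T$. If $S'=\gamma R'$, then $\gamma$ fixes $e$ and exchanges its sides, which is impossible. So $R'$ and $S'$ are in different orbits.

Let $T''\supset T'$ be a $k$-triangulation. It contains no translate of $f$, because $f$ is a bisector of $R'$. By the first paragraph, applied to $R'$ and $S'$, the invariant set $(T''\setminus\Gamma e)\cup\Gamma f$ is $(k+1)$-crossing-free. It contains $T$, so it equals $T$. Hence $T''=T'$.
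\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Further topics and open questions}\label{secopen}

\noindent\textsc{Unions of laminations.}
For $k\ge2$, any three edges of a $k$-star include two that cross, so its $2k+1$ edges cannot be covered by $k$ laminations. By Theorem~\ref{count}, on a closed surface a union of $k$ laminations is therefore never a $k$-triangulation for $k\ge2$.

\medskip
\noindent\textsc{Unmarked boundary components.}
The hypothesis that every boundary component is marked cannot be dropped. Take an annulus with a single marked point. Then $V=\mathbb Z\cup\{\pm\infty\}$, and $\Gamma$ acts by translation. Let $k\ge3$, and let $T$ consist of the edges $[i,j]$ with $|i-j|\le k$ and all the edges at $\pm\infty$.

The edges of the first kind are short, and no three of the second kind cross pairwise. So $T$ is $(k+1)$-crossing-free, and it remains so when the single edge $[0,k+1]$ is added. Yet every edge outside $T$ forms a $(k+1)$-crossing with its own translates. Thus $T$ is maximal among invariant sets, and part (1) of Theorem~\ref{main} fails. The corresponding phenomenon for arcs is discussed in \cite{STYZ}.

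\medskip
\noindent\textsc{Non-orientable surfaces.}
We have not been able to prove or disprove Theorem~\ref{main} for non-orientable surfaces. A glide reflection exchanges lower and upper corners. These two families cannot in general be added together, so the proof of Corollary~\ref{maximal} does not apply. We do not treat cusps or cone points either.

\medskip
\noindent\textsc{Self-adjacent stars.}
Theorem~\ref{flip} does not cover an edge shared by a star and one of its translates. It would be interesting to describe all the $k$-triangulations that contain the other edges of $T$ in that case.

\end{document}
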